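# READING POLICIES FOR FINITE AND MULTIWAY JOINS: NEAR-OPTIMALITY OF THE GREEDY POLICY

Claude

*Autonomous unpublished manuscript*

**Abstract.** Records are read one at a time, in random order, from $k$ tables, and each $k$-tuple of records read, one from each table, earns a nonnegative score. For two infinite tables the *greedy* policy is known to maximize the expected total score at every step. For finite tables no policy need do so, and for more than two tables the known proof fails. We treat any number of tables, finite or infinite, under a bounded skew condition that admits sparse joins. As long as a fixed fraction of each table remains unread, the greedy policy, with a simple safeguard when $k\ge3$, comes within a factor $1-O(n^{-2})$ of the best policy for $n$ reads, without knowing $n$. For two tables with a bounded score this is a loss of boundedly many matches. We determine how the loss grows as a table nears exhaustion, and show that no policy has a smaller order of loss in the worst case. Uniformly over all horizons the rate is $n^{-2/3}$, up to a logarithm. We also compute the advantage of the optimal policy over the *alternating* one, and show that on average this advantage cannot be had when the distributions are unknown.

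## 1. Introduction

Suppose that a query joins $k$ tables of a database, say customers, orders and shipments. Records are fetched one at a time in random order. A combination of records, one from each table, can be reported once all of its members have been fetched. Each combination has a score $\phi\ge 0$, which for an equijoin is 1 if the records match and 0 otherwise. The problem is to choose the table for each read so that the total score $M(n)$ after $n$ reads is large in expectation. It arises in algorithms that report join results early [2, 12].

*The alternating and greedy policies.* The alternating policy visits the tables in turn. The greedy policy picks the table whose next record has the largest expected yield. For two tables these policies were studied by Lawrence, Russo and Shyamalkumar [7, 10, 11]. When both tables are infinite, greedy is optimal for every $n$ at once. Russo and Shyamalkumar [10] prove this for general scores, and show that in the equijoin case its lead over alternating is linear in $n$.

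That theory stops short of the database problem in two ways. First, tables are finite. Greedy then still dominates alternating, but a policy that is optimal for all $n$ need not exist [11]. Second, queries often involve more than two tables, and the optimality theorem does not directly extend to them [10, Remark 2.3]. To our knowledge, the optimal value and the distance of greedy from it have remained undetermined in both situations. We take up both here. Write $V(n)$ for the best expected score of a policy that is told $n$ in advance.

*An illustrative example.* On each step one may either turn over a card from a shuffled deck of $N$ cards, half of them red, or take a red card from an unlimited supply. Each pair of red cards from different sources is a match. This is the coin example of [10] with the fair coin replaced by a deck. For $n\sim2\alpha N$ with $0<\alpha<1$, our results give

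$$V(n)-\mathbb E M_{\mathbf A}(n)\sim\frac{n}{16(1-\alpha)},\qquad V(n)-\mathbb E M_{\mathbf G}(n)=O(1),$$

where $\mathbf A$ and $\mathbf G$ denote alternating and greedy. So greedy collects all but boundedly many of the matches that adaptivity can offer. Near the bottom of the deck the picture changes. Every policy falls short of $V(n)$ by order $N^{4/3}$ at some $n$ with $2N-n$ of order $N^{2/3}$. Greedy's shortfall never exceeds this order by more than a logarithmic factor.

### 1.1. Overview of results

Section 3 contains the main theorem. Let $r$ be the smaller of $n/k$ and the number of records that alternating leaves unread in the smallest table. Greedy is within relative error $O(n^2/r^4)$ of $V(n)$, provided $r$ exceeds a constant times $n^{2/3}(\log n)^{1/3}$. At all horizons, including those at which tables have run out, the relative error is $O((\log n/n)^{2/3})$ if the table sizes are at least of order $n$. A lower bound valid for every policy matches the first rate, and matches the second up to the logarithm.

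Section 4 evaluates $V(n)$ to second order, which extends Theorem 4.1 of [10]. It also shows that policies ignorant of the distributions cannot, on average, improve on alternating to that order.

The main proof compares two policies through a polynomial-valued martingale, evaluated where their combined reading ends. Optional sampling along adaptively chosen lattice paths goes back to Krengel and Sucheston [6] and Mandelbaum and Vanderbei [8]. We also use the exponential drift method of Hajek [3]. The exponent $2/3$ comes from the balance between a random walk and a parabola, as in Chernoff [1]. Related allocation problems, with estimation error as the objective, are treated in [4, 9].

### 1.2. Notation

We write $m=n/k$, $\tilde m=(m,\dots,m)$, and $e_j$ for the $j$th unit vector. The Euclidean norm is $|\cdot|$ and the $L^2$ norm is $\|\cdot\|_2$. The orthogonal projection onto vectors with coordinate sum zero is $\Pi$, and $\partial_S=\prod_{i\in S}\partial_i$. Unless stated otherwise, $c$, $C$ and the constants in $O(\cdot)$ are positive and depend only on $k$ and the constant $K$ of (2.1). Unnumbered constants may change from line to line.

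## 2. Preliminaries

There are $k\ge2$ independent tables. Table $i$ has $N_i\le\infty$ records, presented as $X_i(1),X_i(2),\dots$. If $N_i<\infty$, the order is uniformly random and $P_i$ is the uniform law on the records. Otherwise the records are i.i.d. with law $P_i$. The mean $\mu$ of $\phi$ under $P_1\times\dots\times P_k$ is assumed positive and finite.

A *box* is a product $B=I_1\times\dots\times I_k$ of intervals of record indices, with $I_i\subseteq[1,N_i]$. Its *width* is $\min_i|I_i|$, and its score is

$$M(B)=\sum_{j\in B}\phi(X_1(j_1),\dots,X_k(j_k)).$$

A *position* is an integer vector $a$ with $0\le a_i\le N_i$, and $M(a)$ is the score of the box with $I_i=\{1,\dots,a_i\}$. Table $i$ is *open* at $a$ if $a_i<N_i$. The $\sigma$-field $\mathcal F_a$ is generated by the first $a_i$ records of each table $i$ and by any auxiliary randomization.

Our assumption at horizon $n$ is that no single record yields more than a fixed multiple of the typical yield:

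$$M(B)\le K\mu m^{k-1}\quad\text{a.s., for every box }B\subseteq[1,2n]^k\text{ of width one.}\tag{2.1}$$

This holds in two basic cases.

* If $\phi\le b\mu$, it holds for all $n$ with $K=b(2k)^{k-1}$. This covers every fixed bounded score, in particular the equijoins of [10].
* If all $N_i\le bn$ and no record contributes to the full join more than $b$ times the average for its table, it holds with $K=b^kk^{k-1}$. Here $\mu$ may be arbitrarily small, as it is for joins on keys.

### 2.1. Reading policies

A policy $\pi$ chooses an open table at each step, using the records read so far and the randomization. Except in Theorem 4.2, it may use $\phi$, the $N_i$ and the $P_i$. Its position after $t$ reads is $R_\pi(t)$. We put

$$M_\pi(t)=M(R_\pi(t)),\qquad V(n)=\sup_\pi\mathbb E M_\pi(n).$$

Different policies are always run on the same record sequences.

For a set $S$ of tables open at $a$, let $g_S(a)$ be the conditional expectation, given $\mathcal F_a$, of the score of the box with $I_i=\{a_i+1\}$ for $i\in S$ and $I_i=\{1,\dots,a_i\}$ otherwise. Thus $g_\emptyset=M$, and $g_i=g_{\{i\}}$ is the expected gain from reading table $i$. Put $\tilde g=(g_1,\dots,g_k)$.

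**Definition 2.1.** The *alternating* policy $\mathbf A$ always reads a least-read open table, breaking ties in a fixed order.

**Definition 2.2.** The *greedy* policy $\mathbf G$ reads an open table with the largest $g_i$, subject to the following *guard*. If some open table has been read at most half as often as another open table, it reads a least-read open table instead. Ties are broken arbitrarily.

Some guard is needed for $k\ge3$, because all gains vanish while two tables are untouched. For $k=2$ the guard may be dropped, and every proof below remains valid. The policy is then the greedy policy of [10, 11].

We use two elementary facts about products. First, starting from any position, repeatedly reading a least-read open table maximizes the product of the final counts. Second, for $x\ge0$ with $\sum x_i=km$,

$$c\,m^{k-2}|x-\tilde m|^2\le m^k-\prod_i x_i\le C\,m^{k-2}|x-\tilde m|^2.\tag{2.2}$$

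This follows from Taylor's formula at $\tilde m$, the arithmetic–geometric mean inequality, compactness and scaling.

### 2.2. The forecast martingale

At a position $a$ where all tables are open, define the *forecast*

$$F_a(x)=\sum_S g_S(a)\prod_{i\in S}(x_i-a_i),\qquad x\in\mathbb R^k.$$

The unread records of each table are exchangeable, so $F_a(x)=\mathbb E(M(x)\mid\mathcal F_a)$ for positions $x\ge a$. Moreover,

$$F_0(x)=\mu\prod_i x_i,\qquad F_a(a)=M(a),\qquad \nabla F_a(a)=\tilde g(a).$$

We will also evaluate $F_a$ at points that have already been passed.

**Lemma 2.1.** *Suppose all tables are open at $a+e_j$. For $j\notin S$ put $H_{S,j}=g_S(a+e_j)-g_S(a)$. Then*

$$F_{a+e_j}(x)-F_a(x)=\frac{N_j-x_j}{N_j-a_j-1}\sum_{S\not\ni j}\bigl(H_{S,j}-g_{S\cup\{j\}}(a)\bigr)\prod_{i\in S}(x_i-a_i),\tag{2.3}$$

*where the fraction is read as 1 if $N_j=\infty$. For each $x\in\mathbb R^k$, the process $F_{R_\pi(t)}(x)$ is a martingale under any policy, over any period in which no table can be exhausted.*

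*Proof.* Both sides of (2.3) are affine in $x_j$, and they agree at $x_j=a_j+1$ by definition. If $N_j<\infty$, both vanish at $x_j=N_j$, because a score that involves the whole of table $j$ does not depend on its order. If $N_j=\infty$, then $g_{S\cup\{j\}}$ is unchanged by the read, so neither side depends on $x_j$. This proves (2.3).

By the tower property, $\mathbb E(H_{S,j}\mid\mathcal F_a)=g_{S\cup\{j\}}(a)$. The event that a policy is at $a$ and next chooses $j$ belongs to $\mathcal F_a$. The martingale property follows. $\square$

**Lemma 2.2.** *Let $\tau$ and $\gamma$ be the positions after $n$ reads of two policies, neither of which can exhaust a table in $n$ reads. Let $\zeta=\tau\vee\gamma$ be their coordinatewise maximum. Then*

$$\mathbb E M(\tau)-\mathbb E M(\gamma)=\mathbb E\bigl[F_\zeta(\tau)-F_\zeta(\gamma)\bigr].$$

*Proof.* Run the second policy for $n$ reads. Then simulate the first from its beginning, making a real read only when it asks for a record not yet seen. This is a policy, and it reaches $\zeta$ at a stopping time, after $\sum_i(\tau_i-\gamma_i)^+$ further reads. The vector $\gamma$ is known at time $n$, so optional sampling gives

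$$\mathbb E F_\zeta(\gamma)=\mathbb E F_\gamma(\gamma)=\mathbb E M(\gamma).$$

Exchanging the two policies gives $\mathbb E F_\zeta(\tau)=\mathbb E M(\tau)$. $\square$

## 3. Near-optimality of the greedy policy

For a horizon $n\ge2$, put

$$r=\min\Bigl(m,\ \min_iN_i-m\Bigr),\qquad \lambda=m/r.$$

For infinite tables $\lambda=1$. If $n\le(1-\delta)k\min_iN_i$, then $\lambda\le1/\delta$.

**Theorem 3.1.** *There are constants $C_0,C,c>0$, depending only on $k$ and $K$, such that the following holds. If (2.1) holds and $r\ge C_0n^{2/3}(\log n)^{1/3}$, then every policy $\pi$ satisfies*

$$\mathbb E M_\pi(n)-\mathbb E M_{\mathbf G}(n)\le\mu m^{k-2}\Bigl(C\lambda^4-c\,\mathbb E|R_\pi(n)-R_{\mathbf G}(n)|^2\Bigr).\tag{3.1}$$

*In particular,*

$$\mathbb E M_{\mathbf G}(n)\ge\bigl(1-C\lambda^4/n^2\bigr)V(n).\tag{3.2}$$

**Remark 3.1.** Suppose $\lambda$ is bounded. A single read is worth about $\mu m^{k-1}$, so greedy's total loss is $O(1/n)$ times the value of one read. Also, by (3.1), an optimal policy for horizon $n$ reads the same records as greedy, apart from a number that is bounded in $L^2$.

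**Remark 3.2.** Greedy needs no dynamic programming. For two finite tables, let $\deg y$ be the total score of the record $y$ in the full join. Then

$$g_1(a)=\frac{\sum_{j\le a_2}\deg X_2(j)-M(a)}{N_1-a_1},$$

and likewise for $g_2$. For an equijoin this uses only the label frequencies.

The next theorem allows tables to run out.

**Theorem 3.2.** *If (2.1) holds, $2\le n\le\sum_iN_i$ and $\min_iN_i\ge n/K$, then*

$$\mathbb E M_{\mathbf G}(n)\ge\bigl(1-C(\log n/n)^{2/3}\bigr)V(n).$$

The third theorem shows that these losses are the price of not knowing the horizon.

**Theorem 3.3.** *Consider the following equijoin. Table 1 has an even number $N$ of records, half labeled 1 and half labeled 0. Each other table has at least $kN$ records, all labeled 1. There are $C_*,c>0$, depending only on $k$, such that if $C_*N^{2/3}\le r_0\le N/C_*$, then for every policy $\pi$ there is an $n$ with $r_0\le N-n/k\le2r_0$ and*

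$$\mathbb E M_\pi(n)\le\bigl(1-cN^2/r_0^4\bigr)V(n).$$

**Remark 3.3.** This join satisfies (2.1) with $K$ depending only on $k$, and $N^2/r_0^4$ has the order of $\lambda^4/n^2$. So no policy improves the order in (3.2), whether $\lambda$ is a large constant or tends to infinity. The choice $r_0=C_*N^{2/3}$ shows that the exponent in Theorem 3.2 is best possible. We do not know whether its logarithm is needed. Nor do we claim that Theorem 3.2 is sharp at horizons well past the exhaustion of a table.

### 3.1. Heuristics

Take $\mu m^{k-2}$ as the unit of score. Moving the final position by a vector $v$ with sum zero changes the forecast by about $v\cdot\Pi\nabla F-|v|^2/2$. Greedy keeps $\Pi\nabla F$ of size $\lambda^2$. A competitor that ends at distance $|v|$ has seen about $|v|$ records that greedy has not, and these move the gradient by about $\lambda|v|^{1/2}$. Its advantage is therefore at most of order $\lambda^2|v|+\lambda|v|^{3/2}-|v|^2/2$, which is $O(\lambda^4)$. Lemma 2.2 is what makes this rigorous for an arbitrary adaptive competitor.

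### 3.2. Proofs of Theorems 3.1 and 3.2

Rescale $\phi$ so that $\mu m^{k-2}=1$. A box of width one in $[1,2n]^k$ then has score at most $Km$. We may assume that $n$ is large. In both theorems the alternating policy shows that $V(n)\ge cm^2$.

Put $z=m\sqrt{\log n}$. Apply Lemma A.1 with a union bound over the polynomially many boxes $B$ and positions $a$ with coordinates at most $2n$. This gives an event $\mathcal E$, with $\Pr(\mathcal E^c)\le n^{-10}$, on which

$$\bigl|\mathbb E(M(B)\mid\mathcal F_a)-\mu|B|\bigr|\le C_1z\sqrt{\operatorname{width}(B)}$$

for all of them. Taking $a$ maximal covers $M(B)$ itself. We need two consequences, valid on $\mathcal E$ for positions with coordinates at most $n$. Changing one coordinate at a time gives

$$\bigl|(M-F_0)(a)-(M-F_0)(b)\bigr|\le Cz|a-b|^{1/2}.\tag{3.3}$$

Taking $I_i=\{a_i+1,\dots,a_i+\ell\}$ for $i\in S\neq\emptyset$ and $I_i=\{1,\dots,a_i\}$ otherwise gives

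$$|g_S(a)-\partial_SF_0(a)|\le C_1z\,\ell^{1/2-|S|},\tag{3.4}$$

whenever $\ell\ge1$ and $a_i+\ell\le\min(N_i,2n)$ for $i\in S$.

Until the proof of Theorem 3.2, assume the hypotheses of Theorem 3.1. Define

$$d=z/\sqrt r,\qquad \varepsilon=\sqrt{d/r},\qquad \rho=\varepsilon r.$$

Then $d=\varepsilon\rho\ge\sqrt m$, $\lambda^2\le\varepsilon^2d$ and $z=\varepsilon^{1/2}\rho^{3/2}$. Since $\varepsilon\le C_0^{-3/4}$, we may take $\varepsilon$ as small as needed.

Let $\ell=\lfloor r/4\rfloor$. Call a position $a$ *good* if all $a_i\le m+r/2$ and (3.4) holds at $a$ for this $\ell$ and every nonempty $S$. Goodness is $\mathcal F_a$-measurable, and it implies

$$|g_S(a)-\partial_SF_0(a)|\le Cd\,r^{1-|S|}.\tag{3.5}$$

Let $Q$ be the cube $\{x:\max_i|x_i-m|\le k\rho\}$. On $\mathcal E$, every position in $Q$ is good.

**Lemma 3.1.** *Let $a\in Q$ be a position and let $x\in Q$.*

(i) *If $a$ is good, then $\partial_i\partial_jF_a(x)=1+O(\varepsilon)$ for $i\ne j$. Hence, for $v$ with sum zero,*
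$$\Pi\nabla^2F_a(x)v=-v+O(\varepsilon|v|).$$

(ii) *Almost surely $|F_a(x)|+|\nabla F_a(x)|\le Cm^2$. If also $a+e_j\in Q$, then*
$$|\nabla F_{a+e_j}(x)-\nabla F_a(x)|\le C\lambda.$$

*Proof.* (i) Expand $F_a-F_0$ about $a$. Since $|x_i-a_i|\le r$, (3.5) shows that its mixed second derivatives are $O(d/r)=O(\varepsilon^2)$. Also $\partial_i\partial_jF_0(x)=1+O(\varepsilon)$ for $i\ne j$, and $\partial_i^2F_a=0$.

(ii) For $S\ne\emptyset$, the quantity $\ell^{|S|}g_S(a)$ is the conditional mean score of a box of width at most $\ell$. So $g_S(a)\le Km\ell^{1-|S|}$, which together with $M(a)\le Cm^2$ gives the first bound.

Likewise $\ell^{|S|}H_{S,j}$ is the conditional mean score of a box of width one, so $0\le H_{S,j}\le Km\ell^{-|S|}$. The sum in (2.3) is therefore $O(m)$, with gradient $O(m/r)$. The fraction in (2.3) is $O(1)$, with derivative $O(1/r)$. The second bound follows. $\square$

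**Lemma 3.2.** *On $\mathcal E$ we have $|R_{\mathbf G}(n)-\tilde m|\le Cd$. Moreover,*

$$\mathbb E\bigl[|\Pi\tilde g(R_{\mathbf G}(n))|^2;\mathcal E\bigr]\le C\lambda^4.$$

*Proof.* Write $\gamma(t)=R_{\mathbf G}(t)$. First we show by induction that on $\mathcal E$,

$$\gamma_j(t)\le\max(m/2,\ t/k+Cd)+1\qquad\text{for all }j\text{ and }t\le n.$$

If this holds at time $t$, then $a=\gamma(t)$ is good. Suppose table $j$ is read next, where $a_j>m/2$, and let $i$ be a least-read table. If $a_i<a_j$, the guard did not act. So all counts exceed $m/4$, and $g_j(a)\ge g_i(a)$. By (3.5),

$$4^{2-k}(a_j-a_i)\le\mu(a_j-a_i)\prod_{l\ne i,j}a_l=\partial_iF_0(a)-\partial_jF_0(a)\le Cd.$$

Since $a_i\le t/k$, this completes the induction. For $k=2$ the product is empty and the guard is not needed.

Let $t_0=n-\lfloor\rho\rfloor$. The counts sum to $t$, so on $\mathcal E$ we have $|\gamma_j(t)-t/k|\le C_2d$ for all $j$ and $t_0\le t\le n$. This gives the first assertion.

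Second, let $\mathcal E_t$ be the event that $\gamma(s)$ is good and $\max_j|\gamma_j(s)-s/k|\le C_2d$ for all $t_0\le s\le t$. These events are adapted, decreasing, and contain $\mathcal E$. Put $D_t=\Pi\tilde g(\gamma(t))$, and write $\mathbb E_t$ for conditioning on the past and on the next choice of table.

On $\mathcal E_t$, with $t<n$, the guard is idle, so the table $j$ read next maximizes $g_j$. With $a=\gamma(t)$, both $a$ and $a+e_j$ lie in $Q$, and

$$\tilde g(a+e_j)-\tilde g(a)=\bigl[\nabla F_{a+e_j}-\nabla F_a\bigr](a+e_j)+\partial_j\nabla F_a(a).$$

By Lemmas 2.1 and 3.1,

$$|D_{t+1}-D_t|\le C\lambda,\qquad \mathbb E_t(D_{t+1}-D_t)=-\Pi e_j+O(\varepsilon).$$

The largest coordinate of a vector $D$ with sum zero is at least $|D|/k$. Hence

$$D_t\cdot\mathbb E_t(D_{t+1}-D_t)\le-|D_t|/(2k).$$

Let $W_t=(|D_t|^2+\Lambda^2)^{1/2}$. By concavity of the square root,

$$\mathbb E_t(W_{t+1}-W_t)\le\frac{-|D_t|/(2k)+C_3\lambda^2}{W_t},$$

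with $C_3$ independent of $\Lambda$. Choose $\Lambda=4kC_3\lambda^2$. The right side is then at most $-1/(6k)$ when $|D_t|\ge\Lambda$, and at most $1/(4k)$ otherwise.

Also $|W_{t+1}-W_t|\le C\lambda$. Take $\theta=c_1/\lambda^2$ with $c_1$ small, and use $e^y\le1+y+y^2$ for $|y|\le1$. On $\mathcal E_t$ this gives

$$\mathbb E_te^{\theta W_{t+1}}\le\Bigl(1-\frac{\theta}{12k}\Bigr)e^{\theta W_t}+C\theta.$$

On $\mathcal E_{t_0}$ we have $W_{t_0}\le Cd=C\varepsilon\rho$, by (3.5). Iterating,

$$\mathbb E[e^{\theta W_n};\mathcal E_n]\le\exp\Bigl\{\theta\Bigl(C\varepsilon\rho-\frac{\lfloor\rho\rfloor}{12k}\Bigr)\Bigr\}+C\le C.$$

Thus $\mathbb E[|D_n|^2;\mathcal E]\le C\theta^{-2}$, which is the second assertion. $\square$

A competing policy need not end in $Q$, so we modify it. The *capped* version of a policy follows it until a read would take some count above $m+\rho$. From then on it reads least-read tables. After $n$ reads it is in $Q$.

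Write $\tau=R_\pi(n)$ and $\gamma=R_{\mathbf G}(n)$, and let $\tau'$ and $\gamma'$ be the final positions of the capped versions. By Lemma 3.2, $\gamma'=\gamma$ on $\mathcal E$.

**Lemma 3.3.** *On $\mathcal E$,*

$$M(\tau)-M(\tau')\le\tfrac18|\tau'-\gamma|^2-c|\tau-\gamma|^2.$$

*Proof.* This is clear if $\tau=\tau'$. Otherwise some coordinate of $\tau'$ exceeds $m+\rho-1$, so $|\tau'-\gamma|\ge\rho/2$. Moreover $F_0(\tau)\le F_0(\tau')$, because the capped policy completes its reading so as to maximize the product of the counts.

Put $s=|\tau-\tilde m|$, and let $C_4$ be a large constant. If $s\le C_4\rho$, then (3.3) gives

$$M(\tau)-M(\tau')\le Cz\sqrt\rho=C\varepsilon^{1/2}\rho^2.$$

Since $|\tau-\gamma|\le(C_4+1)\rho$, the claim holds for small $c$ and $\varepsilon$.

If $s>C_4\rho$, then (2.2) and (3.3) give

$$M(\tau)-M(\tau')\le-cs^2+C\rho^2+Cz\sqrt s\le-cs^2/2,$$

because $z\sqrt s\le\varepsilon^{1/2}s^2$. Since $|\tau-\gamma|\le2s$, the claim holds again. $\square$

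*Proof of Theorem 3.1.* Put

$$\zeta=\tau'\vee\gamma',\qquad v=\tau'-\gamma',\qquad u=\|v\|_2,\qquad U=\Pi\nabla F_\zeta(\gamma').$$

These quantities, and the scores involved, are bounded by $Cn^2$. Restricting an expectation or an $L^2$ norm to $\mathcal E$ therefore causes a negligible error.

Consider the path from $\gamma'$ to $\zeta$ used in the proof of Lemma 2.2. It stays in $Q$ and has at most $k|v|$ steps. Along it, the gradient of the forecast at $\gamma'$ is a martingale that starts at $\tilde g(\gamma')$. Its increments are $O(\lambda)$ by Lemma 3.1(ii). Orthogonality of martingale increments gives

$$\mathbb E|U-\Pi\tilde g(\gamma')|^2\le C\lambda^2\,\mathbb E|v|.$$

Together with Lemma 3.2, this yields

$$\|U\|_2\le C(\lambda^2+\lambda\sqrt u).\tag{3.6}$$

On $\mathcal E$, Taylor's formula and Lemma 3.1(i) give

$$F_\zeta(\tau')-F_\zeta(\gamma')\le U\cdot v-|v|^2/4.$$

Apply Lemma 2.2 to the capped policies, and then Lemma 3.3. We obtain

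$$\begin{aligned}\mathbb E M(\tau)-\mathbb E M(\gamma)&\le\mathbb E\bigl[M(\tau)-M(\tau')+F_\zeta(\tau')-F_\zeta(\gamma');\mathcal E\bigr]+C\\&\le C(\lambda^2+\lambda\sqrt u)\,u-u^2/8-c\,\mathbb E|\tau-\gamma|^2+C.\end{aligned}$$

The supremum over $u\ge0$ of the first two terms is $O(\lambda^4)$, and $\lambda\ge1$. This proves (3.1). Since $V(n)\ge cm^2$, (3.2) follows. $\square$

*Proof of Theorem 3.2.* Let $y$ be the smallest solution of $\sum_i\min(N_i,y)=n$, and put $x_i^*=\min(N_i,y)$. Then $y\ge m$ and $x_i^*\ge cm$.

The point $x^*$ maximizes $\sum\log x_i$ subject to $\sum x_i=n$ and $x_i\le N_i$. On that set the Hessian of this function is at most $-n^{-2}$ times the identity. Hence every position $b$ with sum $n$ satisfies

$$F_0(b)\le F_0(x^*)-c|b-x^*|^2.\tag{3.7}$$

Now put $\ell=\lceil z^{2/3}\rceil$ and work on $\mathcal E$. Let $\gamma=R_{\mathbf G}(n)$, and let $p=\gamma_j$ be its largest coordinate, so that $p\ge y$. Let $a$ be the position from which greedy made its $(p-\ell+1)$th read of table $j$. Then $a_j=p-\ell\ge m/2$.

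Take $i\ne j$ with $\gamma_i<N_i$, and put $u_i=\min(N_i-\gamma_i,\ell)$. If $a_i<a_j$, the guard did not act at $a$. So $g_j(a)\ge g_i(a)$, and every table, open or exhausted, had been read at least $cm$ times. Apply (3.4) to $g_i$ with look-ahead $u_i$ and to $g_j$ with look-ahead $\ell$. As in Lemma 3.2, this gives $a_j-a_i\le Cz/\sqrt{u_i}$. Since $\gamma_i\ge a_i$, in all cases

$$p-\gamma_i\le C\ell^{3/2}/\sqrt{u_i}.$$

It follows that $x_i^*-\gamma_i\le Cu_i$. Indeed, use $x_i^*\le N_i$ if $u_i<\ell$, and $x_i^*\le p$ if $u_i=\ell$. For $i=j$ and for exhausted tables, $x_i^*-\gamma_i\le0$.

So for every $i$ we have $\gamma_i\ge cm$ and $(x_i^*-\gamma_i)(p-\gamma_i)\le C\ell^2$. Since $\sum_i(x_i^*-\gamma_i)=0$,

$$\log\frac{F_0(x^*)}{F_0(\gamma)}\le\sum_i(x_i^*-\gamma_i)\Bigl(\frac1{\gamma_i}-\frac1p\Bigr)\le\frac{C\ell^2}{m^2}.$$

Thus $F_0(\gamma)\ge F_0(x^*)-C\ell^2$, and $|\gamma-x^*|\le C\ell$ by (3.7).

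Finally, let $b$ be any position with sum $n$, and put $s=|b-x^*|$. By (3.3) and (3.7),

$$M(b)-M(\gamma)\le C\ell^2-cs^2+C\ell^{3/2}(s+C\ell)^{1/2}\le C\ell^2.$$

Hence $V(n)-\mathbb E M_{\mathbf G}(n)\le C\ell^2$. Dividing by $V(n)\ge cm^2$ completes the proof. $\square$

### 3.3. Proof of Theorem 3.3

Double the score, so that each record of table 1 has value 0 or 2. Let $\Gamma(a)$ be the total value of its first $a$ records, and let $h(a)=(N-\Gamma(a))/(N-a)$ be the mean value of the rest. In this proof $\lambda=N/r_0$, and $n$ ranges over the window $r_0\le N-n/k\le2r_0$.

We choose small constants $\delta,\delta',\eta$, in that order, and then a large $C_*$. All other constants depend only on $k$. Note that $\lambda\ge C_*$ and $\lambda^2\le r_0/C_*^3$.

*Step 1: reduction to stopping times.* For $0\le a\le N$ put

$$f(a)=N^{2-k}\Bigl(\frac{n-a}{k-1}\Bigr)^{k-1},\qquad Y_n(a)=\Gamma(a)f(a).$$

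Then $cN\le f\le CN$, $|f'|\le C$ and $|f''|\le C/N$.

The other tables carry no information. So the number $\tau_n$ of reads that $\pi$ has made from table 1 by time $n$ is a randomized stopping time for that table. It satisfies $0\le\tau_{n+1}-\tau_n\le1$ and $N^{2-k}M_\pi(n)\le Y_n(\tau_n)$.

Conversely, a stopping time $\tau\le N$ defines a policy that reads $\tau$ records of table 1 and splits the remaining reads evenly. By (2.2) for $k-1$ tables, this policy has $N^{2-k}M(n)\ge Y_n(\tau)-C$.

Suppose that $V(n)-\mathbb E M_\pi(n)\le\eta\lambda^4N^{k-2}$ throughout the window. Then

$$\mathbb E Y_n(\tau)\le\mathbb E Y_n(\tau_n)+2\eta\lambda^4\qquad\text{for every stopping time }\tau.\tag{3.8}$$

Since $V(n)\le CN^k$, it suffices to derive a contradiction from (3.8).

*Step 2: the policy must keep reading table 1.* Put $a_0=\lfloor n/k\rfloor$ and $Z(a)=\Gamma(a)-a$. By (2.2) and the bounds on $f$,

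$$Y_n(a)-Y_n(a_0)\le C-c(a-a_0)^2+CN|Z(a)-Z(a_0)|+C|Z(a_0)|\,|a-a_0|.$$

Apply Lemma A.2 with $w=2^iN^{2/3}$ and sum over $i\ge0$. This shows that

$$\sup_a\frac{N|Z(a)-Z(a_0)|}{|a-a_0|+N^{2/3}}$$

has $L^2$ norm $O(N^{2/3})$. Also $\|Z(a_0)\|_2\le\sqrt N$ and $\lambda^4\le N^{4/3}$. With $u=\|\tau_n-a_0\|_2$, the choice $\tau=a_0$ in (3.8) now gives $cu^2\le CN^{2/3}u+CN^{4/3}$. Hence

$$\|\tau_n-n/k\|_2\le CN^{2/3}.\tag{3.9}$$

Put $s=\lfloor\delta\lambda^2\rfloor$ and $s'=\lfloor\delta'\lambda^2\rfloor$. By (3.9), $\mathbb E\tau_n$ increases by at least $r_0-CN^{2/3}$ across the window, which has length $kr_0$. So we can fix $n$ and $n'=n+s'$ in the window with

$$\mathbb E(\tau_{n'}-\tau_n)\ge s'/(2k).\tag{3.10}$$

Call $a$ *regular* if $r_0/2\le N-a\le3r_0$ and $|h(a)-1|\le1/2$. Note that $1-h(a)=Z(a)/(N-a)$ is a martingale. By (3.9) and Doob's inequality,

$$\Pr(\tau_n\text{ is not regular})\le CN^{4/3}/r_0^2+C/r_0\le1/(8k).$$

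*Step 3: the policy must stop where the drift is negative.* The conditional mean of $Y_n(a+1)-Y_n(a)$ is

$$\Delta_n(a)=h(a)f(a+1)+\Gamma(a)\bigl(f(a+1)-f(a)\bigr).$$

The bounds on $f$ give $|\Delta_{n'}-\Delta_n|\le Cs'$. Condition on the history up to a regular $a$. For $0\le j\le2\lambda^2$ we have $\Delta_n(a+j)=\Delta_n(a)+\xi_j+O(j)$, where

$$\xi_j=f(a+1)\bigl(h(a+j)-h(a)\bigr)=f(a+1)\,\frac{jh(a)-\Gamma(a+j)+\Gamma(a)}{N-a-j}$$

is a martingale in $j$.

The last numerator is a centered hypergeometric variable times $-2$. Its variance lies between $cj$ and $Cj$, and its fourth moment is at most $Cj^2$ by Hoeffding's comparison (see the Appendix). By Hölder's inequality, conditionally on the history,

$$c\lambda\sqrt j\le\mathbb E\xi_j^+\le\mathbb E|\xi_j|\le C\lambda\sqrt j.$$

Let $E_1$ be the event that $\tau_n$ is regular and $\Delta_n(\tau_n)\ge-s$. On $E_1$, modify $\tau_n$ by reading $s$ more records, and then a further $s$ if $\xi_s>0$. Summing the drifts, the conditional expected gain is at least

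$$s\,\mathbb E\xi_s^+-Cs^2\ge c\lambda s^{3/2}-Cs^2\ge s^2,$$

provided $\delta$ is small. By (3.8), $\Pr(E_1)\le8\eta/\delta^2$, which is at most $1/(8k)$ for small $\eta$.

*Step 4: the contradiction.* Let $E_2$ be the event that $\tau_n$ is regular and $\Delta_n(\tau_n)<-s$. Then $\Pr(E_2^c)\le1/(4k)$. Since $\tau_{n'}-\tau_n\le s'$, (3.10) gives

$$\mathbb E[\tau_{n'}-\tau_n;E_2]\ge s'/(4k).$$

At horizon $n'$, use the stopping time equal to $\tau_n$ on $E_2$ and to $\tau_{n'}$ elsewhere. Its expected advantage over $\tau_{n'}$ is

$$-\mathbb E\Bigl[\sum_{0\le j<\tau_{n'}-\tau_n}\Delta_{n'}(\tau_n+j);E_2\Bigr]\ge\frac{ss'}{4k}-C\lambda (s')^{3/2}\ge\frac{ss'}{8k},$$

provided $\delta'/\delta^2$ is small. This is at least $\delta\delta'\lambda^4/(32k)$, which contradicts (3.8) when $\eta<\delta\delta'/(64k)$. $\square$

## 4. Comparison of the greedy and alternating policies

We now evaluate the optimum. Let $\phi=\sum_S\psi_S$ be the Hoeffding decomposition under $P_1\times\dots\times P_k$. Thus $\psi_\emptyset=\mu$, and $\psi_S$ depends only on the coordinates in $S$ and has mean zero in each of them. Put $\sigma_S^2=\mathbb E\psi_S^2$ and

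$$q_i=\frac{N_i}{N_i-m},\qquad \beta_i=\frac{N_i-m}{m(N_i-1)}.$$

For an infinite table, $q_i=1$ and $\beta_i=1/m$.

**Theorem 4.1.** *Assume the hypotheses of Theorem 3.1, and let $m$ be an integer, so that $\mathbb E M_{\mathbf A}(n)=\mu m^k$. Put $\varepsilon=(m^2\log n/r^3)^{1/4}$. Then both $V(n)$ and $\mathbb E M_{\mathbf G}(n)$ equal*

$$\mu m^k\Biggl[1+\frac1{2\mu^2}\sum_{S\ne\emptyset}\sigma_S^2\Bigl(\sum_{i\in S}q_i^2-\frac1k\Bigl(\sum_{i\in S}q_i\Bigr)^2\Bigr)\prod_{i\in S}\beta_i+O\Bigl(\frac{\varepsilon}{r}\Bigr)\Biggr].$$

**Remark 4.1.** If $\phi\le K\mu$, the sets with $|S|\ge2$ contribute $O(1/(mr))$, and the formula becomes

$$\frac{V(n)}{\mathbb E M_{\mathbf A}(n)}=1+\frac{k-1}{2n\mu^2}\sum_{i=1}^k\frac{\sigma_{\{i\}}^2}{1-m/N_i}+O\Bigl(\frac{\varepsilon}{r}\Bigr).$$

For two infinite tables this recovers the constant $(\sigma_{\mathbf R}^2+\sigma_{\mathbf S}^2)/(8\mu)$ of [10, Theorem 4.1]. Finiteness of a table increases the value of adaptivity, although it reduces the sampling variance. For sparse joins the terms with $|S|\ge2$ can be of leading order.

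For infinite tables and a fixed bounded score, the advantage over alternating has order $n^{k-1}$ unless all $\sigma_{\{i\}}$ vanish. One might hope to earn it by learning the distributions while reading. The next theorem rules this out on average.

**Theorem 4.2.** *Suppose the tables are infinite, their records take finitely many values, and $\phi\not\equiv0$. Let $\nu$ make $P_1,\dots,P_k$ independent Dirichlet vectors with all parameters greater than 1. There is a constant $C$, depending only on $\phi$ and $\nu$, such that for every $n\ge1$ and every policy $\pi$ that does not depend on $P=(P_1,\dots,P_k)$,*

$$\int\bigl(\mathbb E_PM_\pi(n)-\mathbb E_PM_{\mathbf A}(n)\bigr)\,d\nu(P)\le Cn^{k-2}.$$

**Remark 4.2.** The policy may depend on $n$, $\phi$ and $\nu$. If $\phi$ is not constant, then $\sum_i\sigma_{\{i\}}^2>0$ for almost every $P$, since this sum vanishes only at critical points of the nonconstant polynomial $P\mapsto\mu$. Thus, to second order, greedy is optimal when the distributions are known, and alternating is optimal on average when they are not.

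### 4.1. Proofs of the theorems

*Proof of Theorem 4.1.* Use the normalization and notation of the proof of Theorem 3.1 with $\pi=\mathbf A$, so that $\tau'=\tilde m$. The quantity $\varepsilon$ is the same as there. Put

$$D=\Pi\tilde g(\tilde m),\qquad U_0=\Pi\nabla F_\zeta(\tilde m),\qquad d_0=m/\sqrt r.$$

Lemma A.1, applied to the boxes used for (3.4), gives $\|D\|_2\le Cd_0$. Also $1\le\lambda^2\le\varepsilon^2d_0$.

The martingale argument for (3.6), with the two policies exchanged, gives $\|U_0-D\|_2\le C\lambda\sqrt u$. Combining this with (3.6),

$$\|U\|_2+\|U_0-D\|_2\le C\varepsilon(d_0+u).$$

On $\mathcal E$, Lemma 3.1(i) gives $U_0-U=-v+O(\varepsilon|v|)$. Hence $\|v+D\|_2\le C\varepsilon(d_0+u)$. For small $\varepsilon$ it follows that

$$u=\|D\|_2+O(\varepsilon d_0),\qquad \|U\|_2=O(\varepsilon d_0).$$

By Lemma 2.2 and Taylor's formula at $\gamma'$,

$$\mathbb E M_{\mathbf G}(n)-\mathbb E M_{\mathbf A}(n)=-\mathbb E(U\cdot v)+\tfrac12u^2(1+O(\varepsilon))+O(1)=\tfrac12\mathbb E|D|^2+O(\varepsilon d_0^2).\tag{4.1}$$

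Since $\lambda^4\le\varepsilon d_0^2$, Theorem 3.1 gives the same expansion with $V(n)$ in place of $\mathbb E M_{\mathbf G}(n)$.

It remains to compute $\mathbb E|D|^2$. Let $\bar\psi_S$ be the average of $\psi_S$ over the first $m$ records of each table in $S$. These averages are orthogonal. The variance formula for a sample mean, applied in each coordinate, gives

$$\mathbb E\bar\psi_S^2=\sigma_S^2\prod_{i\in S}\beta_i.$$

If $i\in S$, then $\psi_S$ has mean zero over table $i$. Its average over the unread records of that table is therefore $1-q_i$ times its average over those read. Consequently

$$g_i(\tilde m)=m^{k-1}\sum_S\bigl(1-q_i\mathbf 1_{\{i\in S\}}\bigr)\bar\psi_S.$$

So $\mathbb E|D|^2$ is $m^{2k-2}$ times the sum in the theorem. Divide (4.1) by $\mu m^k=m^2$ and use $m^{k-2}=1/\mu$ to finish. $\square$

*Proof of Theorem 4.2.* Constants here may depend on $\phi$ and $\nu$, and expectations include the average over $\nu$. Extend $\phi$ to a multilinear function of $k$ signed measures. If $L_i$ is the vector of counts of the values read from table $i$, then $M_\pi(n)=\phi(L_1,\dots,L_k)$.

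Let $\alpha_i$ be the Dirichlet parameter of $P_i$, with total mass $\bar\alpha_i$, and put $y_i=\bar\alpha_iP_i-\alpha_i$. Write $R=R_\pi(n)$. The policy's choices contribute no factor depending on $P$ to the likelihood. So, given the history, the $P_i$ are independent Dirichlet vectors with parameters $\alpha_i+L_i$. In particular, $L_i$ is the conditional mean of $R_iP_i+y_i$. By multilinearity and conditional independence,

$$\mathbb E M_\pi(n)=\mathbb E f_P(R),\qquad f_P(x):=\phi(x_1P_1+y_1,\dots,x_kP_k+y_k).$$

The same identity holds for $\mathbf A$, whose final position $b$ satisfies $|b-\tilde m|\le k$.

Write $\mu_P=\phi(P_1,\dots,P_k)$. The polynomial $f_P(x)-\mu_P\prod_ix_i$ has degree at most $k-1$ and bounded coefficients. By (2.2),

$$f_P(R)-f_P(b)\le n^{k-2}\bigl(C+C|R-\tilde m|-c\mu_P|R-\tilde m|^2\bigr)\le Cn^{k-2}(1+1/\mu_P).$$

Choose values $w_1,\dots,w_k$ at which $\phi$ is positive. Then $\mu_P\ge c\prod_iP_i(w_i)$. Since the Dirichlet parameters exceed 1, $\mathbb E(1/\mu_P)<\infty$. Taking expectations completes the proof. $\square$

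## APPENDIX

We use Hoeffding's comparison [5, Theorem 4]: the expectation of a continuous convex function of a sample sum is no larger under sampling without replacement than under sampling with replacement. In particular, Bernstein's inequality and the usual fourth moment bound hold without replacement.

**Lemma A.1.** *Assume (2.1), and let $B\subseteq[1,2n]^k$ be a box of width $w\ge1$. For some $c>0$ depending only on $k$,*

$$\mathbb E\exp\Bigl\{c\,\frac{(M(B)-\mu|B|)^2}{(K\mu m^{k-1})^2\,w}\Bigr\}\le2.$$

*The same bound holds with $M(B)$ replaced by any conditional expectation of it.*

*Proof.* Scale $\phi$ so that $K\mu m^{k-1}=1$. Then $0\le M(B)\le w$. Let $M_i$ be the conditional expectation of $M(B)$ given the record sequences of tables $1,\dots,i$. Thus $M_0=\mu|B|$ and $M_k=M(B)$.

Given the first $i-1$ tables, $M_i$ is a sample sum over the records of table $i$ indexed by $I_i$. Its terms lie in $[0,1]$ by (2.1), and its mean is $M_{i-1}\le w$. For $t\le\sqrt w$, Bernstein's inequality gives

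$$\Pr(|M_i-M_{i-1}|>t\sqrt w)\le2e^{-3t^2/8}.$$

For $t>\sqrt w$ this probability is zero. Summing over $i$ and integrating the tail gives the first claim. The second follows from Jensen's inequality. $\square$

**Lemma A.2.** *Let $Z(a)$ be the partial sums of $N$ signs in random order, half of them positive. Then $Z(a)/(N-a)$, $a<N$, is a martingale, and $\mathbb E Z(a)^2=a(N-a)/(N-1)$. For all $a_0$ and $w\ge1$,*

$$\mathbb E\max_{|a-a_0|\le w}(Z(a)-Z(a_0))^2\le Cw,$$

*where $C$ is an absolute constant.*

*Proof.* The first two statements are direct computations. For $w\le N/2$, Doob's inequality then gives $\mathbb E\max_{a\le w}Z(a)^2\le16w$. By exchangeability, the same bound holds for the partial sums of any stretch of at most $N/2$ consecutive signs, read in either direction. Four such stretches, each of length at most $w$, cover the required range. $\square$
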